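# Common commensurators of normal subgroups of uniform lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Mj showed that a Bestvina–Brady group and its right-angled Artin group have non-discrete common commensurator when the defining graph is a wedge of four copies of a graph. They asked whether this holds for every non-complete graph. We determine the common commensurator and its closure for every graph and decide exactly when it is discrete. The answer to their question is no. The classification extends to all torsion-free nilpotent quotients and to all finitely generated geometrically dense normal subgroups. It rests on a structure theorem for normal subgroups of uniform lattices in arbitrary locally compact groups.

## 1. Introduction

Locally compact groups are assumed second countable. For a lattice $\Lambda<G$ and a subgroup $K\le\Lambda$, the *common commensurator* is
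$$C=\operatorname{Comm}_G(K)\cap\operatorname{Comm}_G(\Lambda).$$
A group of isometries of a CAT(0) space is *geometrically dense* if it preserves no non-empty proper closed convex subset and fixes no point at infinity.

Let $\Gamma$ be a non-empty finite simplicial graph with vertex set $V$. Write $A=A_\Gamma$ for its right-angled Artin group and $X$ for the universal cover of its Salvetti complex. The vertex set of $X$ is $A$, and $A$ is a uniform lattice in $\operatorname{Aut}(X)$. The Bestvina–Brady group $BB_\Gamma$ is the kernel of the homomorphism $\chi:A\to\mathbb Z$ sending each $v\in V$ to $1$.

### Previous results

The Greenberg–Shalom question asks whether a discrete Zariski dense subgroup of a semisimple group with dense commensurator must be a lattice. Fisher, Mj and van Limbeek [FMvL] proved this for normal subgroups of lattices, extending work of Koberda and Mj [KM]. Related rigidity theorems for dense commensurators in locally compact groups are due to Creutz–Shalom [CS] and Le Boudec–Reid [LR]. These theorems impose simplicity-type conditions on the ambient group.

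Huang and Mj [HM] showed that in automorphism groups of CAT(0) complexes, $C$ can be non-discrete for an infinite normal subgroup $K$ of infinite index. Using irreducible lattices in products, they proved this for:

- a lattice in the automorphism group of a regular tree, with $\Lambda/K\cong\mathbb Z$ [HM, Theorem 1.3];
- $BB_\Gamma\lhd A_\Gamma<\operatorname{Aut}(X)$, when $\Gamma$ is a wedge of four copies of a graph with at least two vertices [HM, Theorem 1.5].

They ask whether the second statement holds for every non-complete $\Gamma$ [HM, Remark 1.7]. These are exactly the graphs for which $\operatorname{Aut}(X)$ is non-discrete, by work of Taylor and of Hartnick–Incerti-Medici [HI]. I know of no later progress on this question.

### New results

**Theorem 1.** *Let $\Gamma$ be arbitrary, and let $C$ be the common commensurator of $BB_\Gamma$ and $A$ in $G=\operatorname{Aut}(X)$. Put*
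$$G_\chi=\{g\in G:\ \chi\circ g=\pm\chi+\text{constant}\}.$$
*Then $C=\operatorname{Comm}_G(A)\cap G_\chi$ and $\overline C=G_\chi$. The group $C$ is non-discrete if and only if at least one of the following holds:*

*(a) two distinct vertices of $\Gamma$ have the same link;*

*(b) a non-trivial automorphism of $\Gamma$ fixes some vertex and all its neighbours.*

*Otherwise $C=A\rtimes(\operatorname{Aut}\Gamma\times\mathbb Z/2)$.*

A wedge of three or more copies satisfies (b), so Theorem 1 contains [HM, Theorem 1.5]. Paths with at least four vertices and cycles of length at least five satisfy neither condition. Thus the question of Huang and Mj has a negative answer. The path with five vertices shows that two copies do not suffice.

The upper bound on $C$ comes from the next theorem, which makes no assumption on the normal subgroups of $G$.

**Theorem 2.** *Let $\Lambda$ be a uniform lattice in a locally compact group $G$, let $K\lhd\Lambda$, and let $\Lambda\le D\le\operatorname{Comm}_G(\Lambda)$. Assume one of the following:*

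*(i) $D$ is generated by $\Lambda$ and finitely many further elements;*

*(ii) $G$ acts continuously, properly and cocompactly on a connected locally finite graph, and $\Lambda/K$ either is finitely presented or has a bound on the orders of its finite subgroups.*

*Then $D$ commensurates $K$ if and only if $K$ is a uniform lattice in a closed normal subgroup of $\overline D$.*

So a Greenberg–Shalom conclusion survives in the setting of [HM]: the group $K$ is a lattice in a normal subgroup of $\overline D$.

To state the full classification, put $S=V\sqcup V^{-1}$ and call its elements *letters*. Let $\Delta$ be the graph on $S$ in which $u^{\pm1}$ and $v^{\pm1}$ are adjacent exactly when $u,v$ are adjacent in $\Gamma$. Write $\operatorname{lk}(s)$ for the set of neighbours of $s$ in $\Delta$, and $\operatorname{st}(s)=\{s\}\cup\operatorname{lk}(s)$. For an epimorphism $\pi:A\to Q$, put
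$$\Sigma=\{\sigma\in\operatorname{Aut}\Delta:\ \pi(\sigma(s))=\pi(s)\text{ for all }s\in S\}.$$
Call $\pi$ **flexible** if a non-trivial element of $\Sigma$ fixes some $\operatorname{st}(s)$ pointwise. Let $G_\pi$ be the closed subgroup of $G=\operatorname{Aut}(X)$ consisting of the automorphisms that permute the fibres of $\pi$.

**Theorem 3.** *Let $\pi:A\to Q$ be an epimorphism with kernel $K$, and let $C$ be the common commensurator of $K$ and $A$ in $G$.*

1. *If $\pi$ is flexible, then $C$ is non-discrete. If also $K$ has trivial centralizer in $A$, then no finite-index subgroup of $C$ normalizes a subgroup commensurable with $K$.*
2. *If $Q$ is torsion-free, then $C=\operatorname{Comm}_G(A)\cap G_\pi$. If also $\pi$ is not flexible, then $C$ normalizes a group containing $K$ with finite index.*
3. *If $Q$ is torsion-free nilpotent, then $\overline C=G_\pi$, and $C$ is non-discrete if and only if $\pi$ is flexible.*

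Every finitely generated group is a flexible quotient of a free group: repeat a generator. Hence the quotient in [HM, Theorem 1.3] can be any infinite finitely generated group.

**Corollary 4.**

1. *Let $K\lhd A$ be finitely generated and geometrically dense. Then $\operatorname{Comm}_G(K)\le\operatorname{Comm}_G(A)$. Moreover, $K$ has finite index in the kernel of an epimorphism $\pi:A\to\mathbb Z^n$, and $\operatorname{Comm}_G(K)$ is non-discrete if and only if $\pi$ is flexible.*
2. *For every connected non-complete $\Gamma$, there is a finitely generated $K\lhd A$ with $A/K\cong\mathbb Z$ and non-discrete common commensurator.*

Section 5 answers two further questions from [HM, §5.3].

**Sources of ideas.** Attaching a commensurator-invariant analytic object to $K$ is in the spirit of [KM], where harmonic forms are used. Here the object is a spectral subspace, and the estimate is a domination argument of Kato type. Flexibility is a labelled form of a condition of Haglund and Paulin [HP]. The description of automorphisms by local actions follows [HI]. Proposition 3.4 is a constrained analogue of the density theorems for commensurators in [BK, Hag, KT].

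## 2. Proof of Theorem 2

We use the following observation several times.

**Lemma 2.1.** *If $g\in\operatorname{Comm}_G(\Lambda)$ normalizes $M\le G$, then $g$ commensurates $M\cap\Lambda$.*

*Proof.* We have $g(M\cap\Lambda)g^{-1}=M\cap g\Lambda g^{-1}$. ∎

If $K$ is cocompact in a closed subgroup $M\lhd\overline D$, then it has finite index in the discrete group $M\cap\Lambda$. Lemma 2.1 therefore gives the "if" direction. We prove the converse.

### Spectral subspaces

The group $G$ is unimodular, since it has a lattice. Let $\mu\ge0$ be a continuous compactly supported function on $G$ with $\mu(1)>0$ and $\mu(s)=\mu(s^{-1})$. Define
$$Pf(x)=\int_G f(xs)\mu(s)\,ds .$$
For discrete $J<G$, regard the real Hilbert space $L^2(J\backslash G)$ as a space of left $J$-invariant functions on $G$. On it, $P$ is bounded and self-adjoint, and each $Pf$ is continuous.

Let $\rho(J)$ be the maximum of the spectrum of $P$. It is positive, because $\langle Pf,f\rangle>0$ for non-zero continuous $f\ge0$. Let $\mathcal H_t(J)$ be the spectral subspace of $P$ for $(t,\infty)$. It is non-zero when $t<\rho(J)$.

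Left translation $(g\cdot f)(x)=f(g^{-1}x)$ is an isometry $L^2(J\backslash G)\to L^2(gJg^{-1}\backslash G)$ that commutes with $P$. Hence
$$\rho(gJg^{-1})=\rho(J),\qquad g\cdot\mathcal H_t(J)=\mathcal H_t(gJg^{-1}).\tag{1}$$

**Lemma 2.2.** *Let $J_1\le J$ be discrete subgroups with $m=[J:J_1]<\infty$, both normalized by a uniform lattice $\Lambda_1$. There is a compact set $\Omega\subset G$ with the following property. If $\mu>0$ on $\Omega$, then $\rho(J_1)=\rho(J)$, and $\mathcal H_t(J_1)=\mathcal H_t(J)$ for all $t$ sufficiently close to $\rho(J)$.*

*Proof.* Assume $m>1$. Write $G=\Lambda_1B$ with $B$ compact. Choose representatives $k_1,\dots,k_m$ of $J_1\backslash J$, and put $\Omega=\bigcup_iB^{-1}k_iB$. If $x=\lambda b$ with $\lambda\in\Lambda_1$ and $b\in B$, then the elements $\lambda k_i\lambda^{-1}$ also represent $J_1\backslash J$, and $\lambda k_i\lambda^{-1}x=xb^{-1}k_ib$. Thus:

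$(*)$ for every $x\in G$, each coset in $J_1\backslash J$ has a representative $k$ with $kx\in x\Omega$.

The orthogonal projection of $L^2(J_1\backslash G)$ onto its subspace $L^2(J\backslash G)$ is
$$Ef(x)=\frac1m\sum_{k\in J_1\backslash J}f(kx).$$
It commutes with $P$.

Suppose that the symmetric open set $O=\{\mu>0\}$ contains $\Omega$. The convolution $\mu^{*3}$ is continuous and positive on $O^3$, and $O^3$ contains the compact set $\Omega\overline O$. So there is $c>0$ such that
$$\mu^{*3}(s)\ge c\,\mu(\omega^{-1}s)\qquad(s\in G,\ \omega\in\Omega).$$
For $u\ge0$ in $L^2(J_1\backslash G)$, this gives $P^3u(x)\ge c\,Pu(x\omega)$. Averaging with $(*)$ yields $P^3u\ge c\,EPu$. Therefore $T=P^3-cEP$ preserves non-negative functions, and so $|Tf|\le T|f|$ for all $f$.

Let $f\in\ker E$ be a unit vector, and put $u=|f|$ and $\rho=\rho(J_1)$. We have $Tf=P^3f$ and $EPu\ge\frac1mPu\ge\frac1m|Pf|$. Hence
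$$\langle P^3f,f\rangle\le\langle Tu,u\rangle=\langle P^3u,u\rangle-c\langle EPu,u\rangle\le\rho^3-\frac cm\langle Pf,f\rangle .$$
Every spectral value $r$ of $P|_{\ker E}$ therefore satisfies $r^3+\frac cm r\le\rho^3$. Since $\rho>0$, the maximum of this spectrum is strictly less than $\rho$. The lemma follows from the $P$-invariant decomposition $L^2(J_1\backslash G)=L^2(J\backslash G)\oplus\ker E$. ∎

### Case (i)

Suppose that $D=\langle\Lambda,F\rangle$ commensurates $K$, with $F$ finite. For $g\in F$, the uniform lattice $\Lambda\cap g\Lambda g^{-1}$ normalizes $K$, $gKg^{-1}$ and $K_g=K\cap gKg^{-1}$. Apply Lemma 2.2 to the finitely many inclusions $K_g\le K$ and $K_g\le gKg^{-1}$, and choose $\mu$ positive on all the resulting compact sets. Using (1), we find $t$ with $0<t<\rho(K)$ such that
$$g\cdot\mathcal H_t(K)=\mathcal H_t(gKg^{-1})=\mathcal H_t(K_g)=\mathcal H_t(K)\qquad(g\in F).$$
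By (1), $\Lambda$ also preserves $\mathcal H_t(K)$.

So $D$ acts on the non-zero space $\mathcal H_t(K)$, and $K$ acts trivially. The normal closure $N$ of $K$ in $D$ then acts trivially too. Put $M=\overline N$, a closed normal subgroup of $\overline D$. Choose $0\ne f\in\mathcal H_t(K)$. The function $\varphi=Pf\in\mathcal H_t(K)$ is non-zero, continuous and $N$-invariant. It is therefore $M$-invariant.

Choose a non-empty relatively compact open set $W\subset G$ on which $|\varphi|$ is bounded below by a positive constant. The same bound holds on $MW$, so $K\backslash MW$ has finite measure.

Since $\Lambda$ is uniform, we may shrink $W$ so that every translate $gW$ injects into $\Lambda\backslash G$. Indeed, if $G=\Lambda B$ with $B$ compact, it suffices that $bWW^{-1}b^{-1}\cap\Lambda=\{1\}$ for all $b\in B$. The images in $K\backslash G$ of the sets $mW$, $m\in M$, then all have the same positive measure. Thus there is a finite maximal family $m_1W,\dots,m_rW$ with disjoint images. By maximality,
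$$M\subset\bigcup_iKm_iWW^{-1}.$$
So $K$ is cocompact in $M$.

### Case (ii)

Again let $N$ be the normal closure of $K$ in $D$, and let $M=\overline N$. Vertex stabilizers in $G$ are compact and open. Hence $M$ and $N$ have the same orbits on vertices, and it suffices to show that an $N$-orbit is a finite union of $K$-orbits.

For finite $F\subset D$, let $N_F$ be the normal closure of $K$ in $\langle\Lambda,F\rangle$. Then $N$ is the directed union of the $N_F$. The group $\Lambda$ permutes the $N_F$-orbits, and by case (i) each of them is a finite union of $K$-orbits.

Suppose first that finite subgroups of $\Lambda/K$ have order at most $b$. Let $Y$ be an $N_F$-orbit and $\Lambda_Y$ its stabilizer in $\Lambda$. By properness $\Lambda_Y/K$ is finite, so it has order at most $b$. Two points of $Y$ in the same $\Lambda$-orbit lie in the same $\Lambda_Y$-orbit. So $Y$ contains at most $bq$ orbits of $K$, where $q$ is the number of $\Lambda$-orbits of vertices. This bound is independent of $F$, so it also holds for $N$-orbits.

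For the finitely presented case we use the following.

**Claim.** *Suppose that, for some $R\ge2$, either $N$ or $M$ is generated by elements each of which moves some vertex by at most $R$. Then $N$ has the same orbits as some $N_F$.*

There are finitely many $\Lambda$-orbits of pairs of vertices at distance at most $R$. So we can choose $F$ such that any such pair lying in one $N$-orbit lies in one $N_F$-orbit. Suppose $m\in M$ satisfies $mx=nx$ for some vertex $x$ and some $n\in N_F$. For a neighbour $y$ of $x$ we have $d(my,ny)\le2$, and hence $my\in N_Fy$. By connectedness, $m$ preserves every $N_F$-orbit. By the choice of $F$, this applies to each of the given generators. The claim follows.

The group $\Lambda$ is finitely generated. If $\Lambda/K$ is finitely presented, then $K$ is normally generated in $\Lambda$ by a finite set. The $D$-conjugates of this set generate $N$ and satisfy the hypothesis of the claim. This proves Theorem 2. ∎

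**Remarks.**

1. In [HM, Theorem 1.3], "non-discrete" cannot be improved to "dense". Indeed, the claim also applies whenever $M$ is cocompact, and then $K$ has finite index in $\Lambda$. Every non-trivial normal subgroup of the automorphism group of a regular tree of degree at least three is cocompact [Tit]. This special case is of the type treated in [CS, FMvL], and I claim no novelty for it.

2. Some hypothesis such as (i) or (ii) is needed. Let $\Lambda=\bigoplus_{\mathbb N}(\mathbb Z/2)^2$ and $G=\Lambda\rtimes\prod_{\mathbb N}\mathbb Z/2$, where the $n$-th factor swaps the coordinates of the $n$-th summand. The dense subgroup $\Lambda\rtimes\bigoplus_{\mathbb N}\mathbb Z/2$ commensurates $K=\bigoplus_{\mathbb N}(\mathbb Z/2\times0)$, but the normal closure of $K$ is $\Lambda$.

## 3. Constructing commensurating elements

From now on $G=\operatorname{Aut}(X)$, and $\pi:A\to Q$ is any epimorphism.

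We use the following standard facts. The group $A$ is residually finite and has unique roots. Geodesic words for the same element differ by commutations of consecutive letters. If
$$\operatorname{Desc}(x)=\{s\in S:|xs|<|x|\},$$
then $|xp|=|x|+|p|$ unless some geodesic word for $p$ begins with a letter of $\operatorname{Desc}(x)$. Balls are word-metric balls centred at $1$.

### Local actions

For $g\in G$ and $x\in A$, define $g_x\in\operatorname{Aut}\Delta$ by $g(xs)=g(x)g_x(s)$. Then $(gg')_x=g_{g'(x)}g'_x$, and elements of $A$ have trivial local actions.

**Lemma 3.1.** *A family $(\sigma_x)_{x\in A}$ in $\operatorname{Aut}\Delta$ is the family of local actions of a (unique) $g\in G$ with $g(1)=1$ if and only if, for all $x\in A$ and $r\in S$,*
$$\sigma_{xr}(r^{-1})=\sigma_x(r)^{-1}\qquad\text{and}\qquad\sigma_{xr}|_{\operatorname{lk}(r)}=\sigma_x|_{\operatorname{lk}(r)}.\tag{2}$$
*Moreover, $g\in\operatorname{Comm}_G(A)$ if and only if $x\mapsto g_x$ is invariant under left multiplication by a finite-index subgroup of $A$.*

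*Proof.* The conditions are necessary because $g$ preserves edges and squares.

Conversely, label the oriented edge $(x,xr)$ by $\sigma_x(r)\in A$. By (2), reversing an edge inverts its label, and the product of the labels around a square is trivial. As $X$ is simply connected, there is a map $g:A\to A$ with $g(1)=1$ and $g(xr)=g(x)\sigma_x(r)$. It extends to a map of the 2-skeleton that is an isomorphism on every vertex link. This map is a covering, hence an automorphism, and it extends to $X$.

Finally, for $a\in A$ we have $gag^{-1}\in A$ exactly when $g_{ax}=g_x$ for all $x$. If this holds on a finite-index subgroup $A'$, then $gA'g^{-1}\le A$ is cocompact, hence of finite index in $A$. This gives the last assertion. ∎

Call $\theta\in\operatorname{Aut}\Delta$ *signed* if it commutes with inversion. Such a $\theta$ extends to an automorphism of $A$, and so to an element of $G$ normalizing $A$. We distinguish two kinds of *elementary* elements of $\Sigma$:

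- **Type I:** signed elements of $\Sigma$.
- **Type II:** transpositions $(s\ t)$ with $t\ne s^{\pm1}$, $\operatorname{lk}(s)=\operatorname{lk}(t)$ and $\pi(s)=\pi(t)$.

**Lemma 3.2.** *Suppose $\sigma\in\operatorname{Aut}\Delta$ satisfies $\pi(\sigma(r^{-1}))=\pi(\sigma(r))^{-1}$ for all $r\in S$. Then $\sigma=\tau_1\cdots\tau_k\theta$, where the $\tau_i$ have type II, $\theta$ is signed, and each factor fixes every letter fixed by $\sigma$. In particular, if $\sigma\in\Sigma$, then all the factors are elementary.*

*Proof.* Call $r$ *bad* if $\sigma(r^{-1})\ne\sigma(r)^{-1}$, and *good* otherwise. Inversion preserves this distinction. We induct on the number of bad letters. If there are none, $\sigma$ is signed.

Otherwise choose a bad letter $r$, fixed by $\sigma$ if possible. Put $s=\sigma(r^{-1})$ and $t=\sigma(r)^{-1}$. Both have link $\sigma(\operatorname{lk}(r))$, they have the same image under $\pi$, and $t\ne s^{\pm1}$. So $\tau=(s\ t)$ has type II, and $r$ is good for $\tau\sigma$.

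The $\sigma$-image of the set of good letters is closed under inversion and contains neither $s$ nor $t^{-1}$. Hence it does not contain $t$. Thus good letters stay good for $\tau\sigma$.

It remains to check that $\sigma$ fixes neither $s$ nor $t$. If $\sigma(s)=s$, then $s=r^{-1}$ is a fixed bad letter, so $r$ is fixed by our choice. If $\sigma(t)=t$, then $t$ is a fixed bad letter by the preceding paragraph, so again $r$ is fixed, and $t=r^{-1}$. In both cases $\sigma$ fixes $r$ and $r^{-1}$, which is impossible as $r$ is bad. Now apply the inductive hypothesis to $\tau\sigma$. ∎

### Twists

Consider the closed subgroup
$$H=\{g\in G:\ g_x\in\Sigma\text{ for all }x\in A\}.$$
Equivalently, $g\in H$ when $\pi(g(x))=\pi(g(1))\pi(x)$ for all $x$. Hence $A\le H\le G_\pi$.

To each elementary $\sigma$ we attach a retract $U$ of $A$. For each subset $Z\subset A$ with $ZU=Z$, we then define a *twist* $g^Z\in H$ fixing $1$.

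**Type I.** Let $R$ be the set of letters $r$ such that $\sigma$ does not fix $\operatorname{st}(r)$ pointwise. It is closed under inversion. Put $U=\langle R\rangle$; killing the other generators is a retraction onto $U$. Set $\sigma_y=\sigma$ for $y\in Z$, and $\sigma_y=1$ otherwise.

If $y$ and $yr$ are both in $Z$ or both outside $Z$, then (2) holds because $\sigma$ is signed. Otherwise $r\notin R$, so $\sigma$ fixes $r^{\pm1}$ and $\operatorname{lk}(r)$ pointwise, and (2) holds again.

**Type II.** Let $\sigma=(s\ t)$ and $L=\operatorname{lk}(s)$. Put $U=\langle st^{-1}\rangle\times\langle L\rangle$. A retraction onto $U$ sends $s$ to $st^{-1}$, fixes $L$, and kills all other generators. Note that $Zs=Zt$. Set
$$\sigma_y=(s\ t)^{\mathbf 1_Z(y)}\,(s^{-1}\ t^{-1})^{\mathbf 1_{Zs}(y)}\in\Sigma .$$

For $r\in\{s,t\}$, the first condition in (2) holds because $y\in Z$ if and only if $yr\in Zs$. Reversing the edge gives it for $r\in\{s^{-1},t^{-1}\}$, and it is trivial for other $r$.

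For the second condition, if $r\in L$ then $Zr=Z$ and $Zsr=Zs$, so $\sigma_{yr}=\sigma_y$. If $r\notin L$, then $\operatorname{lk}(r)$ contains none of $s^{\pm1},t^{\pm1}$, so every $\sigma_y$ fixes it pointwise.

In both cases Lemma 3.1 provides $g^Z$.

For $x\in A$, let $\Sigma_x$ be the subgroup of $\Sigma$ fixing $\operatorname{st}(d)$ pointwise for every $d\in\operatorname{Desc}(x)$.

**Lemma 3.3.** *For $x\in A$ and $\sigma\in\Sigma_x$, there is $g\in H\cap\operatorname{Comm}_G(A)$ such that $g(1)=1$, $g_x=\sigma$, and $g_y=1$ for all $y\ne x$ with $|y|\le|x|$.*

*Proof.* Such elements fix the ball of radius $|x|$ pointwise, so their local actions on this ball multiply under composition. By Lemma 3.2 we may therefore assume that $\sigma$ is elementary.

We first check that $g^{xU}$ has the required local actions.

In type I, $R$ is disjoint from $\operatorname{Desc}(x)$. Hence $|xp|>|x|$ for $1\ne p\in U$.

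In type II, $\{s,t\}\cup L$ is disjoint from $\operatorname{Desc}(x)$. Each $p\in U\cup Us$ has the form $w\ell$, where $\ell\in\langle L\rangle$ and $w$ is a finite initial segment of $st^{-1}st^{-1}\cdots$ or of $ts^{-1}ts^{-1}\cdots$. For $p\in Us$ the word $w$ has odd length, so $p\ne1$. If $p\neq1$, every geodesic word for $p$ begins with a letter in $\{s,t\}\cup L$. Hence $|xp|>|x|$.

Thus, on the ball of radius $|x|$, the local action of $g^{xU}$ is $\sigma$ at $x$ and trivial elsewhere.

A retract of a residually finite group is closed in the profinite topology. So there is a finite-index subgroup $A'\lhd A$ such that $Z=A'xU$ and $xU$ have the same intersection with the ball of radius $|x|+1$. Then $g^Z$ has the required local actions too. Its local actions are $A'$-invariant, so it commensurates $A$ by Lemma 3.1. ∎

**Proposition 3.4.** *The group $H\cap\operatorname{Comm}_G(A)$ is dense in $H$. If $\pi$ is flexible, then $H$ is non-discrete. Otherwise, each $g\in H$ is determined by $g(1)$ and $g_1$, so $H$ is discrete.*

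*Proof.* Let $H_n$ be the pointwise stabilizer in $H$ of the ball of radius $n$. Then $H=AH_0$.

Let $g\in H_n$ and $|x|=n$. For $d\in\operatorname{Desc}(x)$ we have $g_{xd}=1$, so (2) shows that $g_x$ fixes $\operatorname{st}(d)$ pointwise. Thus $g_x\in\Sigma_x$. Multiply together the elements given by Lemma 3.3 for the pairs $(x,g_x)$ with $|x|=n$. The product $g'\in H\cap\operatorname{Comm}_G(A)$ satisfies $g\in g'H_{n+1}$. Induction on $n$ gives density.

If $1\ne\sigma\in\Sigma$ fixes $\operatorname{st}(s)$ pointwise, then $\sigma\in\Sigma_{s^{-n}}$ for all $n\ge1$. By Lemma 3.3, every $H_n$ is non-trivial.

If $\pi$ is not flexible, then $\Sigma_x=1$ for all $x\ne1$. Hence $H_n=H_{n+1}$ for $n\ge1$, and so $H_1=1$. ∎

## 4. The classification

**Proof of Theorem 3.** Let $M_\pi\lhd G_\pi$ be the subgroup preserving each fibre of $\pi$. It is an open subgroup of $H$, and $M_\pi\cap A=K$. Lemma 2.1 and Proposition 3.4 give
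$$\operatorname{Comm}_G(A)\cap G_\pi\le C,\qquad H\le\overline C.\tag{3}$$

*Part 1.* Non-discreteness follows from (3) and Proposition 3.4.

Suppose that a finite-index subgroup $C'\le C$ normalizes a subgroup $K'$ commensurable with $K$. Since $K'$ is discrete, its normalizer is closed. So the normalizer contains $\overline{C'}$, which is open in $\overline C$. By discreteness of $K'$, each $k\in K\cap K'$ is then centralized by an open subgroup of $H$.

By Lemma 3.2, some elementary $\sigma\ne1$ fixes a star pointwise. Its retract $U$ is a proper subgroup of $A$, so the retraction $p:A\to U$ has infinite kernel $N$. The cosets $nU$, $n\in N$, are disjoint. Hence $g^{nU}\to1$ as $n$ leaves finite subsets of $N$, and $k$ commutes with all but finitely many of these twists.

If $k$ commutes with $g^{nU}$, then this twist has the same local action at $y$ and $ky$ for every $y$. It follows that $knU=nU$, and therefore $n^{-1}kn=p(n^{-1}kn)=p(k)$. So a coset of the centralizer of $k$ in $N$ has finite complement in the infinite group $N$. This forces $k$ to centralize $N$.

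Thus $N$ centralizes $K\cap K'$. By uniqueness of roots, it centralizes $K$. So $K$ has non-trivial centralizer in $A$.

*Part 2.* Let $g\in C$, and apply Theorem 2(i) to $D=\langle A,g\rangle$. We obtain $M\lhd\overline D$ containing $K$ cocompactly. The group $D$ permutes the $M$-orbits of vertices.

Let $Y\subset A$ be the $M$-orbit of $1$. For $a\in A$, we have $aY=Y$ exactly when $a\in Y$. So $Y$ is a subgroup of $A$. It contains $K$, and by cocompactness $Y/K$ is finite. As $Q$ is torsion-free, $Y=K$. The $M$-orbits are therefore the fibres of $\pi$, and $g\in G_\pi$. Together with (3), this gives the formula for $C$.

In particular $C$ normalizes $M_\pi$. If $\pi$ is not flexible, then $M_\pi\le H$ has finite vertex stabilizers. Since $K$ is transitive on the $M_\pi$-orbit of $1$, it has finite index in $M_\pi$.

*Part 3.* We use a theorem of Morris, Morris and Verret [MMV]: for a torsion-free nilpotent group with a finite generating set, every automorphism of the Cayley graph is a group automorphism composed with a translation.

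Let $g\in G_\pi$ fix $1$. Distinct elements of $Q$ are adjacent in the Cayley graph for $\pi(S)\setminus\{1\}$ exactly when an edge of $X$ joins their fibres. So $g$ induces an automorphism of this graph fixing the identity, and $\pi\circ g=\alpha\circ\pi$ for some $\alpha\in\operatorname{Aut}(Q)$.

In particular $\pi(g_1(s))=\alpha(\pi(s))$ for $s\in S$. Lemma 3.2, applied to $g_1$, gives a signed $\theta$ with $\pi\theta=\alpha\pi$ on $S$, hence on $A$. Then $\theta^{-1}g\in M_\pi\le H$. Consequently
$$G_\pi=\Theta H,\tag{4}$$
where $\Theta$ is the finite group of signed automorphisms preserving $K$.

Since $\Theta\le C$, equations (3) and (4) and part 2 give $\overline C=G_\pi$. By (4), this group is discrete exactly when $H$ is. Proposition 3.4 completes the proof. ∎

**Proof of Theorem 1.** Take $\pi=\chi$. The automorphisms of the standard Cayley graph of $\mathbb Z$ are $n\mapsto\pm n+c$, so the two definitions of $G_\chi$ agree. By Theorem 3, it remains to interpret flexibility and to compute $C$ in the discrete case.

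If distinct vertices $u,v$ have the same link, then $(u\ v)\in\Sigma$ fixes $\operatorname{st}(u^{-1})$ pointwise. So (a) implies flexibility.

If (a) fails, there are no elements of type II. By Lemma 3.2, every element of $\Sigma$ is signed. It also preserves $V$, so $\Sigma=\operatorname{Aut}\Gamma$. Flexibility is then equivalent to (b).

If both conditions fail, Proposition 3.4 gives $H=A\rtimes\operatorname{Aut}\Gamma$. Also $\Theta=\operatorname{Aut}\Gamma\times\langle\iota\rangle$, where $\iota$ inverts every generator. Since $C$ is discrete, $C=\overline C$, and (4) gives the stated formula. ∎

**Proof of Corollary 4.** *Part 1.* Let $g\in\operatorname{Comm}_G(K)$ and $K_1=K\cap gKg^{-1}$. A finitely generated group has finitely many subgroups of each finite index. So the normalizer $N_G(K_1)$ contains finite-index subgroups of both $A$ and $gAg^{-1}$. These are cocompact, so to prove $g\in\operatorname{Comm}_G(A)$ it suffices to show that $N_G(K_1)$ is discrete.

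As $K_1$ is finitely generated and discrete, its centralizer is open in $N_G(K_1)$. Let $u$ centralize $K_1$ and fix the vertex $1$. The displacement function of $u$ is bounded on the $K$-orbit of $1$, which is a finite union of $K_1$-orbits. Being convex, it is bounded on the closed convex hull of this orbit, which is $X$. Since $X$ is geodesically complete, a bounded convex function on it is constant. Hence $u=1$, and $N_G(K_1)$ is discrete.

Next, $K$ has trivial centralizer in $A$, since it would fix the attracting endpoint of any non-trivial centralizing element. Thus $K$ is *full*, meaning that it meets every non-trivial direct factor of $A$ non-trivially. Casals-Ruiz and Lopez de Gamiz Zearra [CL] proved that the quotient of a right-angled Artin group by a finitely generated full normal subgroup is finite-by-abelian. So $K$ has finite index in the kernel of an epimorphism $\pi:A\to\mathbb Z^n$. Commensurable subgroups have the same commensurator, and Theorem 3(3) applies.

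*Part 2.* Choose vertices $v,w$ at maximal distance in $\Gamma$. They are not adjacent, and $\Gamma\setminus\{v\}$ is connected. Let $\pi:A\to\mathbb Z$ send $v$ to $0$ and every other vertex to $1$. Then $(v\ v^{-1})\in\Sigma$ fixes $\operatorname{st}(w)$ pointwise, so $\pi$ is flexible.

By Meier–VanWyk [MV], the kernel of an epimorphism $A\to\mathbb Z$ is finitely generated when the vertices with non-zero image span a connected subgraph to which every other vertex is adjacent. That condition holds here. ∎

## 5. Two further questions of Huang and Mj

The first question in [HM, §5.3] asks whether a non-discrete $\overline C$ must be cocompact when $K$ is geometrically dense but not necessarily normal. The answer is no.

**Proposition 5.1.** *Let $A=F(a,b,c,e)$, so that $X$ is the 8-regular tree. Let $\pi:A\to F(a,b,c)$ kill $e$, and put $K=\pi^{-1}\langle a,b\rangle$. Then $K$ is geometrically dense, and $\overline C$ is neither discrete nor cocompact.*

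*Proof.* The group $K$ contains a non-trivial normal subgroup of $A$, so it is geometrically dense.

The map $\pi$ is flexible, as $(e\ e^{-1})\in\Sigma$. By Proposition 3.4, $M_\pi\cap\operatorname{Comm}_G(A)$ is non-discrete. This group normalizes $KM_\pi$, and $KM_\pi\cap A=K$. By Lemma 2.1 it lies in $C$.

Let $n(x)$ be the word distance from $\pi(x)$ to $\langle a,b\rangle$, and put $\varphi(x)=3^{-n(x)}$. The adjacency operator $\mathsf A$ of $X$ satisfies $\mathsf A\varphi=\frac{20}3\varphi$. Indeed, the ratio $\mathsf A\varphi/\varphi$ is $6+\frac23$ where $n=0$, and $2+3+\frac53$ where $n>0$. The graph $K\backslash X$ has one vertex at level $0$ and $2\cdot5^{n-1}$ at level $n\ge1$. So $\varphi\in\ell^2(K\backslash X)$.

Let $g\in\operatorname{Comm}_G(K)$, and choose $\kappa$ so that $\psi=\varphi\circ g^{-1}-\kappa\varphi$ vanishes at $1$. Both $\varphi$ and $\psi$ are square-summable on $(K\cap gKg^{-1})\backslash X$. We have $\mathsf A|\psi|\ge\frac{20}3|\psi|$, and pairing with the positive function $\varphi$ shows that equality holds everywhere. So the neighbours of a zero of $\psi$ are zeros, and $\psi=0$.

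Comparing maxima gives $\kappa=1$. Thus $C$, and hence $\overline C$, preserves the unbounded function $n$. It is therefore not cocompact. ∎

The last question in [HM, §5.3] asks for a normal subgroup $K$ such that $\overline C$ is non-discrete and preserves no harmonic form. We give an example in which this persists in finite-index subgroups. A harmonic 1-form on a tree is an antisymmetric function on oriented edges whose sum over the edges leaving each vertex is zero.

**Proposition 5.2.** *Let $\pi:A=F(a_1,a_2,b_1,b_2)\to F(a,b)$ forget subscripts, and let $K=\ker\pi$. Then $C$ is non-discrete, and no finite-index subgroup of $C$ preserves a non-zero harmonic 1-form on $X$.*

*Proof.* The map $\pi$ is flexible, so $C$ is non-discrete. Suppose that a finite-index subgroup $C'$, which we may take to be normal, preserves a harmonic form $\omega$. Then $B=\overline{C'}$ is an open normal subgroup of $\overline C$ preserving $\omega$.

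As $A$ normalizes $B$, every vertex stabilizer of $B$ induces the same permutation group $\Phi$ on $S$. It suffices to show that $\Phi$ is transitive. In that case $\omega$ takes a single value on the edges leaving any given vertex, so it vanishes.

Apply Lemma 3.3 to $(a_1\ a_2)$ at $x=b_1^{-n}$. For large $n$ the resulting element lies in $B$, so $(a_1\ a_2)\in\Phi$.

Now let $\sigma$ be a transposition of $\{a^{\pm1},b^{\pm1}\}$, and let $d$ be a letter it fixes. Apply Lemma 3.3 to the trivial quotient of $F(a,b)$. We obtain a tree automorphism $g$ that commensurates $F(a,b)$, fixes the ball of radius $n$, and has $g_{d^{-n}}=\sigma$.

Write $s_1,s_2$ for the two letters above a letter $s$ of $F(a,b)$. By Lemma 3.1, the formula
$$\tilde g_x(s_i)=\big(g_{\pi(x)}(s)\big)_i$$
defines $\tilde g\in\operatorname{Comm}_G(A)$ fixing the ball of radius $n$. Since $\pi\tilde g=g\pi$, equation (3) gives $\tilde g\in C$. For large $n$ we have $\tilde g\in B$. Its local action at $d_1^{-n}$ shows that $s_i\mapsto\sigma(s)_i$ belongs to $\Phi$. These permutations and $(a_1\ a_2)$ generate a transitive group. ∎
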